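\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tE}{\tilde E}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hc}{H_0(\curl,\Omega)}

\begin{document}

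\title{Short proofs for permittivity variations\\ in electromagnetic cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Luzzini and Zaccaron on the Maxwell eigenvalues of a cavity as functions of the permittivity $\eps$. The eigenvalues are locally Lipschitz continuous, their symmetric functions are real analytic with an explicit differential, and the positive spectrum is generically simple. Continuity follows from a min-max formula whose trial spaces do not depend on $\eps$. The other results follow from a single application of the implicit function theorem to a polynomial equation. The proofs apply to Lipschitz domains and bounded measurable permittivities.
\end{abstract}

\section{Introduction}

This note concerns the response of the resonant frequencies of an electromagnetic cavity to a change of the material inside it. The cavity is a bounded domain $\Omega\subset\R^3$ with a perfectly conducting wall. It is filled with a medium of permeability one, whose permittivity $\eps$ is a field of symmetric positive definite matrices. Eliminating the magnetic field from the time-harmonic Maxwell system leaves the problem
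\begin{equation}\label{prob}
\begin{cases}
\curl\curl E=\lambda\,\eps E & \text{in }\Omega,\\
\dive \eps E=0 & \text{in }\Omega,\\
\nu\times E=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the unit normal and $\lambda$ is the square of the frequency. Listed with multiplicity, the eigenvalues form a sequence
\[
0\le\lambda_1[\eps]\le\lambda_2[\eps]\le\cdots\nearrow+\infty .
\]

For $\Omega$ of class $C^{1,1}$ and $\eps$ of class $W^{1,\infty}$, Luzzini and Zaccaron \cite{LuZa} proved four theorems about this sequence (we use the numbering of the arXiv version). Each eigenvalue is locally Lipschitz continuous in $\eps$ \cite[Thm.~3.2]{LuZa}. The elementary symmetric functions of an isolated group of eigenvalues are real analytic, with an explicit differential \cite[Thm.~4.2]{LuZa}. Along an analytic curve of permittivities, a multiple eigenvalue splits into analytic branches \cite[Thm.~4.3]{LuZa}. For a generic permittivity, all positive eigenvalues are simple \cite[Thm.~5.4]{LuZa}. Our aim is to prove all four more simply.

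The obstacle is that the constraint $\dive\eps E=0$ moves with $\eps$. In \cite{LuZa} it is replaced by a penalty term, as in Costabel and Dauge \cite{CoDa}. The penalized problem is placed in a fixed space by the Gaffney inequality, and is then treated with a locally uniform version of that inequality and the abstract analyticity theorem of Lamberti and Lanza de Cristoforis \cite{LaLa}. The same setting is used for optimization problems in \cite{LaLuZa}.

The closest later work is that of Lamberti, Pauly and Zaccaron \cite[\S2]{LaPaZa}. Their abstract theory needs no penalty term, and it already gives analyticity and branching at a positive eigenvalue for rough coefficients and domains. They use convergence of operators in the gap metric, Riesz projections and the Gram--Schmidt process to obtain a matrix with eigenvalues $(\lambda_j+1)^{-1}$. They return to the $\lambda_j$ by combinatorial identities, and compute the differential by means of Rellich's theorem.

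Our proof has two steps and uses none of these constructions. First, we add all gradients to every trial space in the min-max principle. This removes the constraint, so that $\eps$ appears only in the denominator of the Rayleigh quotient, and Lipschitz continuity is immediate (Theorem \ref{thm:lip}). Second, we solve the equation
\[
\curl\curl U=\eps\,U M
\]
for a row $U$ of $m$ vector fields and an $m\times m$ matrix $M$. The equation is polynomial in $(\eps,U,M)$, and the implicit function theorem yields an analytic matrix $M[\eps]$ whose eigenvalues are the $\lambda_j[\eps]$ themselves. The linearized equation also gives the differential of $M$ (Lemma \ref{lem:M}). Analyticity, branching and generic simplicity are then read off from this matrix (Theorems \ref{thm:sym}, \ref{thm:RN} and \ref{thm:gen}). Rellich's theorem is needed only for the branching statement.

Both devices have antecedents. The min-max formula is a variant of the one used by Dodziuk \cite{Do} to compare the spectra of the Hodge Laplacian for different metrics. Solving for an invariant subspace together with the matrix acting on it is familiar from quantum mechanics and numerical linear algebra; see Bloch \cite{Bl}, Stewart \cite{St} and Kressner \cite{Kr}. The use of symmetric functions comes from \cite{LaLa}. For generic simplicity we keep the Baire argument of Albert \cite{Al} and the diagonal perturbations of \cite[Prop.~5.1]{LuZa}. What we contribute is the shorter route obtained by combining these ideas.

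Section \ref{sec:pre} fixes the setting and states the results we quote. Section \ref{sec:cont} deals with continuity, Section \ref{sec:an} with analyticity, and Section \ref{sec:gen} with generic simplicity.

\section{Preliminaries}\label{sec:pre}

All function spaces are real, and throughout the paper
\begin{equation}\label{Omega}
\Omega\text{ is a bounded Lipschitz domain of }\R^3 .
\end{equation}
Let $\cS$ be the Banach space of bounded measurable fields of symmetric $3\times3$ matrices on $\Omega$. Its norm $\|\cdot\|$ is the essential supremum of the operator norm. Inequalities between such fields are meant almost everywhere, in the sense of quadratic forms. The admissible permittivities form the open set
\[
\cE:=\{\eps\in\cS:\ \eps\ge cI\text{ for some }c>0\},
\]
and $c_\eps$ denotes the largest such $c$. The space $W^{1,\infty}\cap\cS$ used in \cite{LuZa} embeds continuously in $\cS$. Hence the statements on Lipschitz continuity, openness and analyticity below imply those of \cite{LuZa} by restriction. Density does not pass to subspaces, so in Section \ref{sec:gen} we work in a class of spaces that includes $W^{1,\infty}\cap\cS$.

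We write $L^2_\eps$ for $L^2(\Omega)^3$ with the inner product $\langle u,v\rangle_\eps:=\int_\Omega\eps u\cdot v\,dx$. As usual, $\Hc$ is the closure of $C_c^\infty(\Omega)^3$ in the graph norm of $\curl$. The space of gradients
\[
\cG:=\nabla H^1_0(\Omega)\subset\Hc
\]
is closed in $L^2_\eps$ by the Poincar\'e inequality, and its orthogonal complement is $Z_\eps:=\{u\in L^2(\Omega)^3:\dive\eps u=0\}$. Setting $X_\eps:=\Hc\cap Z_\eps$, we have the $L^2_\eps$-orthogonal decomposition
\begin{equation}\label{helm}
\Hc=\cG\oplus X_\eps ,
\end{equation}
and $X_\eps$ is dense in $Z_\eps$. The weak form of \eqref{prob} asks for $\lambda\in\R$ and $0\neq E\in X_\eps$ such that
\begin{equation}\label{weak}
\int_\Omega\curl E\cdot\curl v\,dx=\lambda\langle E,v\rangle_\eps\qquad\forall v\in X_\eps .
\end{equation}
Both sides vanish for $v\in\cG$, so \eqref{weak} then holds for all $v\in\Hc$.

Apart from elementary spectral theory and Baire's theorem, we use three classical results.
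\begin{itemize}
\item \emph{Weber's theorem} \cite{We}. For $\eps\in\cE$, the space $X_\eps$ with the graph norm of $\curl$ embeds compactly in $L^2(\Omega)^3$.
\item \emph{The analytic implicit function theorem} \cite[Thm.~15.3]{De}. Let $\Phi(x,y)$ be a real analytic map between Banach spaces, defined near $(x_0,y_0)$. If $\Phi(x_0,y_0)=0$ and $\partial_y\Phi(x_0,y_0)$ is an isomorphism, then there is a real analytic map $y(x)$, defined near $x_0$, with $y(x_0)=y_0$ and $\Phi(x,y(x))=0$.
\item \emph{Rellich's theorem for matrices} \cite[Ch.~II, Thm.~6.1]{Ka}. If a real symmetric $m\times m$ matrix depends real analytically on $t\in\R$ near $0$, then near $0$ its eigenvalues, with multiplicity, are given by $m$ real analytic functions of $t$.
\end{itemize}

By Weber's theorem, $Z_\eps$ has an $L^2_\eps$-orthonormal basis of solutions $E^{(j)}$ of \eqref{weak}, with eigenvalues $\lambda_j[\eps]\to+\infty$, and
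\begin{equation}\label{mm0}
\lambda_j[\eps]=\min_{\substack{V\subset X_\eps\\ \dim V=j}}\ \max_{0\ne u\in V}Q_\eps[u],
\qquad
Q_\eps[u]:=\frac{\int_\Omega|\curl u|^2\,dx}{\int_\Omega\eps u\cdot u\,dx}.
\end{equation}

The closed form $\int_\Omega\curl u\cdot\curl v\,dx$ on $\Hc$ defines a self-adjoint operator in $L^2_\eps$, namely
\[
A_\eps:=\eps^{-1}\curl\curl\quad\text{with domain}\quad
\cD:=\{u\in\Hc:\ \curl\curl u\in L^2(\Omega)^3\}.
\]
The domain does not depend on $\eps$, and it is a Banach space with the graph norm of $\curl\curl$. The operator $A_\eps$ is diagonal with respect to $L^2_\eps=\cG\oplus Z_\eps$: it vanishes on $\cG$, and $A_\eps E^{(j)}=\lambda_j[\eps]E^{(j)}$. Thus its spectrum is $\{0\}\cup\{\lambda_j[\eps]\}_{j\in\N}$, and its positive eigenvalues are those of \eqref{weak}, with the same multiplicities.

\section{Lipschitz continuity of the eigenvalues}\label{sec:cont}

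We begin by freeing the trial spaces in \eqref{mm0} from $\eps$.

\begin{lemma}\label{lem:mm}
Let $\Omega$ be as in \eqref{Omega}, $\eps\in\cE$ and $j\in\N$. Then
\begin{equation}\label{mm}
\lambda_j[\eps]=\min_{\substack{\cG\subset W\subset\Hc\\ \dim (W/\cG)=j}}\ \max_{0\ne u\in W}Q_\eps[u],
\end{equation}
where $W$ ranges over linear subspaces.
\end{lemma}

\begin{proof}
By \eqref{helm}, these subspaces are exactly the sums $W=\cG\oplus V$ with $V\subset X_\eps$ and $\dim V=j$. Adding an element of $\cG$ to $u\in V$ leaves the numerator of $Q_\eps[u]$ unchanged and, by orthogonality, does not decrease the denominator. So the maxima over $W$ and over $V$ agree, and \eqref{mm} reduces to \eqref{mm0}.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $\Omega$ be as in \eqref{Omega}, $\eps_1,\eps_2\in\cE$ and $j\in\N$. Then
\begin{equation}\label{lip}
\big|\lambda_j[\eps_1]-\lambda_j[\eps_2]\big|\le
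\frac{\min\{\lambda_j[\eps_1],\lambda_j[\eps_2]\}}{\min\{c_{\eps_1},c_{\eps_2}\}}\,\|\eps_1-\eps_2\| .
\end{equation}
In particular, $\lambda_j$ is locally Lipschitz continuous on $\cE$, and it is either identically zero or everywhere positive.
\end{theorem}

\begin{proof}
Put $t:=1+\|\eps_1-\eps_2\|/\min\{c_{\eps_1},c_{\eps_2}\}$. Then $t^{-1}\eps_1\le\eps_2\le t\eps_1$, so \eqref{mm} gives
\begin{equation}\label{ratio}
t^{-1}\lambda_j[\eps_1]\le\lambda_j[\eps_2]\le t\,\lambda_j[\eps_1],
\end{equation}
which is \eqref{lip}. If $\|\eps_1-\eps_2\|<c_{\eps_1}/2$, then $c_{\eps_2}\geq c_{\eps_1}/2$, and the fraction in \eqref{lip} is at most $2\lambda_j[\eps_1]/c_{\eps_1}$.
\end{proof}

The continuity theorem of \cite{LuZa} is stated for the eigenvalues $\sigma_1[\eps]\le\sigma_2[\eps]\le\cdots$ of the penalized problem
\begin{equation}\label{pen}
\int_\Omega\curl u\cdot\curl v\,dx+\tau\int_\Omega\dive(\eps u)\dive(\eps v)\,dx=\sigma\langle u,v\rangle_\eps .
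\end{equation}
Here $\tau>0$ is fixed, and $u,v$ belong to $\{w\in\Hc:\dive\eps w\in L^2(\Omega)\}$. We have no use for this problem later, but that version follows as well, through the splitting of the spectrum observed in \cite{CoDa,LuZa}.

\begin{corollary}\label{cor:pen}
Theorem \ref{thm:lip} holds with $\sigma_j$ in place of $\lambda_j$.
\end{corollary}

\begin{proof}
Let $(\rho_j[\eps],f_j)$ be the Dirichlet eigenpairs of $-\dive(\eps\nabla\,\cdot)$. The fields $\nabla f_j$ form an $L^2_\eps$-orthogonal basis of $\cG$. They solve \eqref{pen} with $\sigma=\tau\rho_j[\eps]$, because $-\int_\Omega f_j\dive(\eps v)\,dx=\langle\nabla f_j,v\rangle_\eps$. The fields $E^{(j)}$ solve \eqref{pen} with $\sigma=\lambda_j[\eps]$. The two families together are complete in $L^2_\eps$, so the $\sigma_j$ are the numbers $\lambda_j$ and $\tau\rho_j$ arranged in increasing order. The $\rho_j$ satisfy \eqref{ratio} by the min-max principle for $\int_\Omega\eps\nabla f\cdot\nabla f\,dx/\int_\Omega f^2\,dx$ on $H^1_0(\Omega)$. Hence so do the $\sigma_j$.
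\end{proof}

\section{Analytic dependence on $\eps$ and the differential}\label{sec:an}

For a finite non-empty set $F\subset\N$ and $1\le s\le|F|$, we set, as in \cite{LaLa,LuZa},
\[
\cE[F]:=\{\eps\in\cE:\ \lambda_j[\eps]\ne\lambda_l[\eps]\ \text{ for }j\in F,\ l\notin F\},
\qquad
\Lambda_{F,s}[\eps]:=\sum_{\substack{S\subset F\\|S|=s}}\ \prod_{j\in S}\lambda_j[\eps].
\]
Since the eigenvalues are ordered, only the indices $l\le\max F+1$ matter in the definition of $\cE[F]$. This set is therefore open by Theorem \ref{thm:lip}. The rest of the paper rests on the next lemma.

\begin{lemma}\label{lem:M}
Let $\Omega$ be as in \eqref{Omega} and $\teps\in\cE[F]$. Assume that $\tl_l:=\lambda_l[\teps]>0$ for all $l\in F$, and let $\{\tE^{(l)}\}_{l\in F}$ be corresponding $L^2_{\teps}$-orthonormal eigenvectors. Then there are real analytic maps $\eps\mapsto u_l[\eps]\in\cD$, $l\in F$, and $\eps\mapsto M[\eps]\in\R^{F\times F}$, defined near $\teps$, such that:
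\begin{itemize}
\item[i)] $u_l[\teps]=\tE^{(l)}$, $M[\teps]=\operatorname{diag}(\tl_l)_{l\in F}$, and $A_\eps u_l[\eps]=\sum_{i\in F}M_{il}[\eps]\,u_i[\eps]$;
\item[ii)] $M[\eps]$ is diagonalizable, and its eigenvalues, with multiplicity, are $\lambda_l[\eps]$, $l\in F$;
\item[iii)] for all $\eta\in\cS$ and $i,l\in F$,
\begin{equation}\label{dM}
d|_{\eps=\teps}M_{il}[\eta]=-\tl_l\int_\Omega\eta\,\tE^{(l)}\cdot\tE^{(i)}\,dx .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the span of the $\tE^{(l)}$, $l\in F$, and let $V^\perp$ be its orthogonal complement in $L^2_{\teps}$. We seek $u_l=\tE^{(l)}+w_l$ with $w_l\in\cD\cap V^\perp$, such that
\[
\Phi_l(\eps,w,M):=\curl\curl u_l-\eps\sum_{i\in F}M_{il}\,u_i=0\qquad\forall l\in F .
\]
The map $\Phi=(\Phi_l)_{l\in F}$ is a continuous polynomial from $\cS\times(\cD\cap V^\perp)^F\times\R^{F\times F}$ to $(L^2(\Omega)^3)^F$. It vanishes at $(\teps,0,\operatorname{diag}(\tl_l))$, where its differential is
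\begin{equation}\label{dPhi}
d\Phi_l[\eta,\dot w,\dot M]=\teps\Big((A_{\teps}-\tl_l)\dot w_l-\sum_{i\in F}\dot M_{il}\,\tE^{(i)}\Big)-\tl_l\,\eta\,\tE^{(l)} .
\end{equation}
The spectrum of $A_{\teps}$ on $V^\perp$ is $\{0\}\cup\{\lambda_j[\teps]\}_{j\notin F}$, which does not contain $\tl_l$. Thus $A_{\teps}-\tl_l$ maps $\cD\cap V^\perp$ isomorphically onto $V^\perp$, while the sum in \eqref{dPhi} parametrizes $V$. So the differential in $(w,M)$ is an isomorphism, and the implicit function theorem gives analytic maps satisfying i).

Differentiating $\Phi_l(\eps,w[\eps],M[\eps])=0$ shows that \eqref{dPhi} vanishes when $\dot w$ and $\dot M$ are the derivatives of $w$ and $M$ in the direction $\eta$. Multiply by $\tE^{(i)}$ and integrate. The term in $\dot w_l$ drops out, since $(A_{\teps}-\tl_l)\dot w_l\in V^\perp$, and what remains is \eqref{dM}.

To prove ii), note that the $u_l[\eps]$ are linearly independent, because their projections onto $V$ are. By i), $M[\eps]$ is the matrix of the self-adjoint operator $A_\eps$ on an invariant subspace of dimension $|F|$. It is therefore diagonalizable, and its eigenvalues are $|F|$ eigenvalues of $A_\eps$, counted with multiplicity. Fix a bounded open set $J\subset\R$ that contains the $\tl_l$ and whose closure contains no other point of the spectrum of $A_{\teps}$. For $\eps$ near $\teps$, all eigenvalues of $M[\eps]$ lie in $J$ by continuity. By Theorem \ref{thm:lip} and the ordering of the eigenvalues, the only eigenvalues of $A_\eps$ in $J$ are the $|F|$ numbers $\lambda_l[\eps]$, $l\in F$. Hence the two lists coincide.
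\end{proof}

\begin{theorem}\label{thm:sym}
Let $\Omega$ be as in \eqref{Omega}, let $F\subset\N$ be finite and $1\le s\le|F|$. Then $\Lambda_{F,s}$ is real analytic on the open set $\cE[F]$. If $\teps\in\cE[F]$ and $\{\tE^{(l)}\}_{l\in F}$ are $L^2_{\teps}$-orthonormal eigenvectors for the eigenvalues $\lambda_l[\teps]$, then for all $\eta\in\cS$
\begin{equation}\label{dL}
d|_{\eps=\teps}\Lambda_{F,s}[\eta]=-\sum_{\substack{S\subset F\\|S|=s}}\Big(\prod_{j\in S}\lambda_j[\teps]\Big)\sum_{l\in S}\int_\Omega\eta\,\tE^{(l)}\cdot\tE^{(l)}\,dx .
\end{equation}
Equivalently, if $F_1,\dots,F_n$ is a partition of $F$ and $\lambda_j[\teps]=\lambda_{F_k}$ for $j\in F_k$, then
\begin{equation}\label{dL2}
d|_{\eps=\teps}\Lambda_{F,s}[\eta]=-\sum_{k=1}^nc_k\sum_{l\in F_k}\int_\Omega\eta\,\tE^{(l)}\cdot\tE^{(l)}\,dx ,
\end{equation}
where, with the conventions $\binom{a}{-1}=0$ and $0^0=1$,
\[
c_k:=\sum_{\substack{0\le s_j\le|F_j|\\ s_1+\dots+s_n=s}}\binom{|F_k|-1}{s_k-1}\lambda_{F_k}^{s_k}\prod_{j\ne k}\binom{|F_j|}{s_j}\lambda_{F_j}^{s_j}.
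\]
\end{theorem}

\begin{proof}
An eigenvalue that vanishes at $\teps$ vanishes identically, by Theorem \ref{thm:lip}. The sets $S$ containing its index contribute neither to $\Lambda_{F,s}$ nor to the right-hand side of \eqref{dL}. In proving analyticity and \eqref{dL} we may therefore delete such indices from $F$; if fewer than $s$ remain, both sides are zero.

By Lemma \ref{lem:M} ii), $\Lambda_{F,s}[\eps]$ is then the sum of the principal minors of order $s$ of $M[\eps]$, and so it is analytic near $\teps$. Since $M[\teps]$ is diagonal, the minor indexed by $S$ has differential
\[
\sum_{l\in S}\Big(\prod_{j\in S\setminus\{l\}}\lambda_j[\teps]\Big)\,d|_{\eps=\teps}M_{ll}[\eta].
\]
Inserting \eqref{dM} gives \eqref{dL}. To obtain \eqref{dL2}, fix $l\in F_k$ and group the sets $S\ni l$ according to the numbers $s_j=|S\cap F_j|$.
\end{proof}

The same matrix describes the splitting of a multiple eigenvalue along a curve.

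\begin{theorem}\label{thm:RN}
Let $\Omega$ be as in \eqref{Omega} and let $t\mapsto\eps_t\in\cE$ be real analytic near $t=0$. Let $\tl=\lambda_n[\eps_0]=\dots=\lambda_{n+m-1}[\eps_0]$ have multiplicity $m$, and let $\tE^{(1)},\dots,\tE^{(m)}$ be an $L^2_{\eps_0}$-orthonormal basis of its eigenspace. Then there are real analytic functions $g_1,\dots,g_m$ such that, for $t$ near $0$, the numbers $g_1(t),\dots,g_m(t)$ are $\lambda_n[\eps_t],\dots,\lambda_{n+m-1}[\eps_t]$ in some order. Their derivatives at $0$ are the eigenvalues of
\begin{equation}\label{RN}
\Big(-\tl\int_\Omega\dot\eps_0\,\tE^{(i)}\cdot\tE^{(l)}\,dx\Big)_{i,l=1,\dots,m}.
\end{equation}
\end{theorem}

\begin{proof}
If $\tl=0$, take $g_i\equiv0$. Otherwise apply Lemma \ref{lem:M} at $\eps_0$ with $F=\{n,\dots,n+m-1\}$. Write $M_t:=M[\eps_t]$, and let $G_t$ be the Gram matrix of the $u_l[\eps_t]$ in $L^2_{\eps_t}$. The matrix $G_tM_t$ has entries $\langle u_i,A_{\eps_t}u_l\rangle_{\eps_t}$, so it is symmetric. Since $G_0=I$, the matrices $G_t^{\pm1/2}$ are analytic near $0$ by the binomial series. Since $M_0=\tl I$, the symmetric matrix
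\[
N_t:=t^{-1}\,G_t^{1/2}(M_t-\tl I)\,G_t^{-1/2}
\]
extends analytically to $t=0$, and $N_0=\dot M_0$ is the matrix \eqref{RN} by \eqref{dM}. Rellich's theorem gives analytic eigenvalues $h_1(t),\dots,h_m(t)$ of $N_t$. The functions $g_i(t):=\tl+t\,h_i(t)$ have the required properties.
\end{proof}

\section{Generic permittivities have simple spectrum}\label{sec:gen}

Let $e_{hh}$ be the diagonal matrix with entry $1$ in position $(h,h)$ and $0$ elsewhere. Let $\cY$ be any Banach space that embeds continuously in $\cS$ and contains $\varphi\,e_{hh}$ for all $\varphi\in C_c^\infty(\Omega)$ and $h=1,2,3$. The case treated in \cite{LuZa} is $\cY=W^{1,\infty}\cap\cS$. We fix $\teps\in\cE$ and consider the open set
\[
\cO:=\{\eta\in\cY:\ \teps+\eta\in\cE\}.
\]

\begin{proposition}\label{prop:dense}
Let $\Omega$ be as in \eqref{Omega} and let $n$ be such that $\lambda_n[\teps]>0$. Then
\[
\cO_n:=\{\eta\in\cO:\ \lambda_n[\teps+\eta]\text{ is simple}\}
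\]
is open and dense in $\cO$.
\end{proposition}

\begin{proof}
The set $\cO_n$ is open because $\cE[\{n\}]$ is. Given a non-empty open set $\mathcal U\subset\cO$, choose $\eta_0\in\mathcal U$ at which the multiplicity of $\lambda_n[\teps+\eta]$ is smallest, and call this multiplicity $m$. We must show that $m=1$.

Put $\eps_0:=\teps+\eta_0$ and $F:=\{j:\lambda_j[\eps_0]=\lambda_n[\eps_0]\}$, so that $|F|=m$. By Theorem \ref{thm:lip} we have $\lambda_n[\eps_0]>0$, and Lemma \ref{lem:M} applies at $\eps_0$. For $\eta$ near $\eta_0$ in $\cY$, the permittivity $\eps=\teps+\eta$ lies in $\cE[F]$, so every eigenvalue equal to $\lambda_n[\eps]$ has its index in $F$. By the minimality of $m$, all the $\lambda_j[\eps]$ with $j\in F$ coincide. Being diagonalizable, $M[\eps]$ is then a multiple of the identity. The same follows for its derivative at $\eps_0$ in every direction of $\cY$.

If $m\ge2$, let $E,E'$ be two of the orthonormal eigenvectors used in the lemma. Formula \eqref{dM} in the direction $\varphi\,e_{hh}$ gives
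\[
\int_\Omega\varphi\,E_hE'_h\,dx=0,\qquad\int_\Omega\varphi\,\big(E_h^2-(E'_h)^2\big)\,dx=0
\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
Hence $E_hE_h'=0$ and $E_h^2=(E_h')^2$ almost everywhere, which forces $E_h=0$ for $h=1,2,3$. This is impossible, since $E\neq0$.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $\Omega$ be as in \eqref{Omega} and $\teps\in\cE$. The perturbations $\eta\in\cO$ for which all positive eigenvalues $\lambda_j[\teps+\eta]$ are simple form a dense $G_\delta$ subset of $\cO$. In particular, they are dense in every closed ball $\{\eta\in\cY:\|\eta\|_{\cY}\le r\}$, $r>0$, contained in $\cO$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lip}, the indices of the positive eigenvalues do not depend on $\eta$. The set in question is the intersection of the $\cO_n$ over these indices, so the first claim follows from Proposition \ref{prop:dense} and Baire's theorem. The second follows because a closed ball is the closure of its interior.
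\end{proof}

\end{document}
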